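\documentclass[oneside,12pt]{amsart}
\usepackage[a4paper,top=3cm,left=2.8cm,right=2.8cm]{geometry}
\usepackage{amssymb,amsmath,mathrsfs,booktabs}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,linktocpage=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\AA}{\mathbb{A}}
\renewcommand{\O}{\mathscr{O}}
\newcommand{\MK}{\mathscr{M}_{\mathrm{K3}}}
\newcommand{\ME}{\mathscr{M}_{\mathrm{Enr}}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\Spec}{\operatorname{Spec}}
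\newcommand{\Sing}{\operatorname{Sing}}

\begin{document}

\title[K3 surfaces by explicit equations]{K3 surfaces over small number fields by explicit equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Schr\"oer's theorem that K3 surfaces with everywhere good reduction
exist over the quadratic fields of discriminant $28$, $41$, $65$ and over an infinite family of $S_3$-number fields.
It uses two explicit equations, the Jacobian criterion, and the classical small resolution of
$uv=\prod(w-\alpha_i)$. The same argument covers infinitely many real and imaginary quadratic fields.
A third equation recovers the companion result on Enriques surfaces.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Smooth proper families over rings of integers are scarce. By the work of Abrashkin \cite{Abrashkin 1990} and
Fontaine \cite{Fontaine 1993}, no family of K3 surfaces exists over $\ZZ$, and Schr\"oer \cite{Schroeer 2023}
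proved the same for Enriques surfaces. Here a \emph{family} over a ring $R$ is an algebraic space that is
proper, flat and of finite presentation over $R$, with geometric fibers of the given kind.
Write $\MK(R)$ and $\ME(R)$ for the resulting groupoids.
The purpose of this note is to give an elementary proof for the following existence result
of Schr\"oer (\cite{Schroeer 2025}, Theorem A):

\begin{maintheorem}
\label{main}
(See Cor.\ \ref{quadratic fields} and \ref{s3 fields})
We have $\MK(\O_F)\neq\varnothing$ in each of the following cases:
\begin{enumerate}
\item $F$ is the Galois closure of a cubic number field $K$ with $d_K=-3f^2$ and $f$ even;
\item $F$ is a quadratic number field with $d_F\in\{28,41,65\}$.
\end{enumerate}
\end{maintheorem}

The original proof divides a product of Weierstra\ss{} models by the effective model of the sign involution.
It then needs the structure of wild and infinitesimal Kummer quotients in characteristic two, blowing-ups
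whose centers acquire embedded components, Artin's resolution functor \cite{Artin 1974}, and an $\ell$-adic
criterion of Shepherd-Barron \cite{Shepherd-Barron 2021}.

Part (ii) also follows by combining Comalada's elliptic curves \cite{Comalada 1990} with the theorem of
Lazda and Skorobogatov on Kummer surfaces with ordinary reduction at two
(\cite{Lazda; Skorobogatov 2023}, Theorem 2), which again goes through wild quotient singularities.
In part (i) the reduction at two is potentially supersingular, and in this situation Matsumoto \cite{Matsumoto 2023}
obtains good reduction after an unspecified field extension.
Examples over quadratic fields were also given by Sch\"utt (\cite{Schuett 2019}, Section 11) and
Gonzalez-Hernandez (\cite{Gonzalez-Hernandez 2026}, Section 7).

Our proof needs no elliptic curves, group schemes, quotients or Galois representations.
It gives the following more general statement, where $F_\pp$ denotes the completion at a prime $\pp$:

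\begin{maintheorem}
\label{general}
(See Thm.\ \ref{unit criterion} and \ref{cube criterion})
A number field $F$ has $\MK(\O_F)\neq\varnothing$ provided one of the following holds:
\begin{enumerate}
\item $F$ contains a primitive third root of unity $\omega$, and $2$ is a cube in $F_\pp$ for each $\pp\mid 2$.
\item There is a unit $\epsilon\in\O_F^\times$ such that $64\epsilon-1$ is a square in $F_\pp$ for each $\pp\mid 64\epsilon-1$.
\end{enumerate}
\end{maintheorem}

The three quadratic fields arise from $\epsilon=1$, $\epsilon=5\sqrt{41}-32$ and $\epsilon=-1$.
The units $\epsilon=\pm1$ serve for infinitely many further quadratic fields, among them $\QQ(\sqrt{14})$ and $\QQ(\sqrt{-35})$.
The surfaces for the two cases are
$$
z^2=x(x-1)(x+\omega)\,y(y-1)(y+\omega)\quad\text{and}\quad x(1-x)\,y(1-y)\,z(1-z)=\epsilon.
$$
Both have some sections of nodes, which disappear after one blowing-up.
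Only finitely many non-smooth points remain, and each is reduced to an equation $uv=\prod(w-\alpha_i)$.
For the first surface these points lie in characteristic two and have the form $v(v+2)=\xi\eta(\xi+\eta)$.
The main observation is that the substitution $v=\mu\xi$ turns this into
$$
(\mu^2-\eta)(\mu^2+\xi+\eta)=\mu(\mu^3-2).
$$
This identity takes the place of the monodromy computation in \cite{Schroeer 2025}, and shows where the cube root of two comes from.

No novelty is claimed for the surfaces themselves. The first is the Kummer surface used in \cite{Schroeer 2025}, Section 8,
written as a double covering of $\PP^1\times\PP^1$. The second belongs to a hypergeometric pencil of the kind studied by
Beukers, Cohen and Mellit \cite{Beukers; Cohen; Mellit 2015}. The idea of obtaining integral models by specializing the parameter
of a pencil to a unit appears in the work of Martin \cite{Martin 2019} and Sch\"utt \cite{Schuett 2019}.
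The small resolutions go back to Atiyah \cite{Atiyah 1958} and Brieskorn \cite{Brieskorn 1966};
see Liedtke and Matsumoto \cite{Liedtke; Matsumoto 2018} for their use in mixed characteristic.
We prove what we need about them.

The last section is not needed for the above. There a third equation yields Schr\"oer's companion result
(\cite{Schroeer 2025}, Theorem B):

\begin{maintheorem}
(See Cor.\ \ref{enriques fields})
We have $\ME(\O_F)\neq\varnothing$ if $F$ is quadratic with $d_F\in\{28,41,65\}$.
\end{maintheorem}

The general theory of Kummer constructions in families from \cite{Schroeer 2025} is neither used nor reproved here.

\section{Simultaneous resolutions by hand}
\label{Resolutions}

Let $F$ be a number field and $S=\Spec(\O_F)$. In this section we resolve two local equations and explain
how to pass from local to global resolutions. Schemes are separated and of finite type over $S$,
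\emph{smooth} means smooth over $S$, and $\Sing(Y/S)$ is the closed set of non-smooth points of $Y$.
A \emph{resolution} of $Y$ is a proper morphism $X\to Y$ from a smooth algebraic space that is an isomorphism
over the smooth locus of $Y$. Resolutions pull back along \'etale morphisms.

\begin{lemma}
\label{local models}
Let $R$ be an \'etale $\O_F$-algebra. The following hypersurfaces in $\AA^3_R$ admit resolutions:
\begin{enumerate}
\item $uv=(w-\alpha_1)\cdots(w-\alpha_n)$, where $n\geq1$ and $\alpha_i\in R$;
\item $v(v+2)=\xi\eta(\xi+\eta)$, provided $T^3-2$ is a product of monic linear factors in $R[T]$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases the hypersurface $M$ has an equation $ad=bc$. Define a closed subscheme $M'\subset M\times\PP^1$ by
$$
\lambda a=\mu b\quad\text{and}\quad \lambda c=\mu d,
$$
where $(\lambda:\mu)$ are homogeneous coordinates. On each of the charts $\lambda=1$ and $\mu=1$, these equations imply $ad=bc$.
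The projection $M'\to M$ is proper, and it is an isomorphism wherever one of $a,b,c,d$ is invertible.
This includes the smooth locus, because all partial derivatives of $ad-bc$ vanish at a common zero of $a,b,c,d$.
So it suffices to resolve $M'$. We shall see that $M'$ is smooth along $\lambda=0$, and that the chart $\lambda=1$
has a resolution. Gluing the latter to the smooth locus of $M'$ then finishes the proof.

For (i) we use induction on $n$. If $n=1$ then $M$ is smooth. Otherwise put $P(w)=\prod_{i<n}(w-\alpha_i)$
and $(a,b,c,d)=(u,\,w-\alpha_n,\,P(w),\,v)$. The chart $\mu=1$ is the affine plane with coordinates $\lambda,u$.
The chart $\lambda=1$ is the hypersurface $\mu v=P(w)$, to which the induction hypothesis applies.

For (ii) put $(a,b,c,d)=(v,\,\xi,\,\eta(\xi+\eta),\,v+2)$. The chart $\mu=1$ is the hypersurface
$v+2=\lambda\eta(\lambda v+\eta)$. The derivative with respect to $v$ is $1-\lambda^2\eta$, so this chart is smooth along $\lambda=0$.
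The chart $\lambda=1$ is the hypersurface $\eta(\xi+\eta)=\mu(\mu\xi+2)$, and this equation can be rewritten as
$$
(\mu^2-\eta)(\mu^2+\xi+\eta)=\mu(\mu^3-2).
$$
The two factors on the left, together with $\mu$, form a coordinate system on $\AA^3_R$. Hence (i) applies.
\end{proof}

By a \emph{neighborhood} of a closed point $y\in Y$ we always mean an \'etale morphism $U\to Y$,
together with a point over $y$ that has the same residue field.
The following gluing argument is standard, and is the source of the algebraic spaces in our construction.

\begin{lemma}
\label{gluing}
Suppose $\Sing(Y/S)$ consists of finitely many closed points, and that each has a neighborhood admitting a resolution.
Then $Y$ admits a resolution.
\end{lemma}

\begin{proof}
Shrink each neighborhood so that its marked point is the only point over $\Sing(Y/S)$.
Let $W$ be the disjoint union of these neighborhoods and the smooth locus $Y^0$.
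Then $W\to Y$ is \'etale and surjective, and we have a resolution $W'\to W$.
The fiber of $W$ over each $y\in\Sing(Y/S)$ is $\Spec\kappa(y)$. So in $W\times_YW$ the complement of the diagonal lies over $Y^0$,
and the diagonal is open and closed. The same holds for the small diagonal in the triple fiber product.

The two pullbacks of $W'$ to $W\times_YW$ coincide over the diagonal, and over its complement both map isomorphically to the base.
This identifies them. The cocycle condition is trivial over the small diagonal, and automatic over its complement.
Descent data for algebraic spaces along an \'etale surjection are effective (\cite{Stacks}, Tag 0ADV),
so $W'=X\times_YW$ for an algebraic space $X$ over $Y$. Being a resolution is \'etale local on $Y$, hence $X\to Y$ is one.
\end{proof}

Our neighborhoods will come from adjoining roots. Suppose a function $h$ and an integer $n$ are invertible at $y$.
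Then each $n$-th root of $h(y)$ in $\kappa(y)$ extends to an $n$-th root of $h$ on a neighborhood, namely the one given by $T^n=h$.
In particular, a non-zero element of $\O_F$ that is an $n$-th power in $F_\pp$, with $\pp\nmid n$,
becomes an $n$-th power on some neighborhood $\Spec(R)$ of $\pp\in S$: write it as $\pi^{nk}h$, where $\pi$ is a uniformizer
and $h$ is a unit at $\pp$.

We also use \emph{\'etale coordinates}. On a smooth $R$-scheme of relative dimension three, any three functions
whose differentials are independent at a point define an \'etale morphism to $\AA^3_R$ near this point.
A hypersurface given by a polynomial in these functions is then \'etale over the corresponding hypersurface in $\AA^3_R$.

Recall that a K3 surface is a smooth proper geometrically connected surface with trivial dualizing sheaf and $h^1(\O)=0$.
By \cite{Bombieri; Mumford 1977}, this agrees with the definition via $c_1=0$ and $b_2=22$. The next fact is well known.

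\begin{lemma}
\label{specialization}
A smooth proper algebraic space $X$ over $S$ whose generic fiber is a K3 surface is a family of K3 surfaces.
\end{lemma}

\begin{proof}
The geometric fibers are connected by Zariski's Connectedness Theorem. Being smooth, proper and two-dimensional,
they are schemes (\cite{Knutson 1971}, Chapter V, Section 4).
Over the local ring of a closed point of $S$, a nowhere vanishing $2$-form on $X_F$ has as divisor a multiple of the closed fiber.
After multiplication by a power of a uniformizer, it trivializes the dualizing sheaf of this fiber.
Hence $h^0(\O)=h^2(\O)=1$ on each fiber. Flatness gives $\chi(\O)=2$, and thus $h^1(\O)=0$.
\end{proof}

Call a section $Z\subset V$ of an $S$-scheme \emph{nodal} if, Zariski locally along $Z$, there is an \'etale morphism from $V$
to the cone $uv=w^2$ in $\AA^3_S$ such that $Z$ is the preimage of the vertex $u=v=w=0$.
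The blowing-up of the cone along the vertex has the three charts $v'=w'^2$ and $u'=w'^2$ and $u'v'=1$ in $\AA^3_S$.
So it is smooth, also in characteristic two.

\begin{proposition}
\label{criterion}
Let $V$ be a proper $S$-scheme satisfying the following conditions:
\begin{enumerate}
\item The generic fiber is a surface with trivial dualizing sheaf, $h^0(\O)=1$ and $h^1(\O)=0$.
\item The set $\Sing(V/S)$ is a disjoint union of finitely many nodal sections and finitely many isolated closed points.
\item Each of the isolated points has a neighborhood admitting a resolution.
\end{enumerate}
Then $\MK(\O_F)\neq\varnothing$.
\end{proposition}

\begin{proof}
Let $Y\to V$ be the blowing-up of the nodal sections. Then $\Sing(Y/S)$ consists of the isolated points only,
so Lemma \ref{gluing} gives a resolution $X\to Y$. The generic fiber $X_F=Y_F$ is the minimal resolution of the nodal surface $V_F$.
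Since nodes are rational double points, it inherits the properties in (i), and is therefore a K3 surface.
Now apply Lemma \ref{specialization}.
\end{proof}

\section{Units and quadratic number fields}
\label{Quadratic}

Keep the notation of the previous section. Our first construction depends on the choice of a unit.

\begin{theorem}
\label{unit criterion}
Let $\epsilon\in\O_F^\times$ be such that $64\epsilon-1$ is a square in $F_\pp$ for each prime $\pp$ dividing it.
Then $\MK(\O_F)\neq\varnothing$.
\end{theorem}

\begin{proof}
Let $V\subset(\PP^1_S)^3$ be the hypersurface of tridegree $(2,2,2)$ with affine equation
$$
x_1(1-x_1)\,x_2(1-x_2)\,x_3(1-x_3)=\epsilon.
$$
We check the conditions of Proposition \ref{criterion}. The first follows from the Adjunction Formula and the vanishing of
$H^i(\O(-2,-2,-2))$ for $i\leq2$.

For the second, fix a point of $V$. Let $I$ be the set of indices for which $x_i\in\{0,1\}$ at this point, and $J$ the set of those
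with $x_i=\infty$. For $i\in I\cup J$, let $t_i$ be the one among $x_i$, $1-x_i$, $1/x_i$ that vanishes at the point.
The local equation for $V$ is
$$
\prod_{i\in I}t_i=e\prod_{j\in J}t_j^2,
$$
with an invertible function $e$. Hence $I$ and $J$ are both empty or both non-empty.
If $|I|=1$ the point is smooth. If $|I|=2$ the equation reads $(t_1/e)t_2=t_3^2$, up to numbering.
This gives twelve pairwise disjoint nodal sections.
If $I=J=\varnothing$, the three partial derivatives vanish if and only if $2x_i=1$ for all $i$.
Then $2$ is invertible and $64\epsilon=1$ in the residue field.
As $\epsilon$ is integral, we have $64\epsilon\neq1$ in $F$. So the remaining non-smooth points are finite in number:
they are the points $(\frac12,\frac12,\frac12)$ over the primes $\pp\mid64\epsilon-1$.

It remains to resolve such a point. With $s_i=2x_i-1$ the equation becomes $\prod(1-s_i^2)=64\epsilon$, in other words
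$$
s_1^2+(1-s_1^2)s_2^2+(1-s_1^2)(1-s_2^2)s_3^2+(64\epsilon-1)=0.
$$
In the finite field $\O_F/\pp$, the element $-1$ is a sum of two squares. Thus there is $\beta\in\O_F$ such that $-1-\beta^2$
is a non-zero square modulo $\pp$. Since $\pp$ is odd, we find a neighborhood $\Spec(R)$ of $\pp$ and $\gamma,\delta\in R$ with
$$
\beta^2+\gamma^2=-1\quad\text{and}\quad\delta^2=64\epsilon-1.
$$
On a neighborhood of our point in $\AA^3_R$ we have the \'etale coordinates
$$
y_1=s_1,\qquad y_2=s_2\sqrt{1-s_1^2},\qquad y_3=s_3\sqrt{(1-s_1^2)(1-s_2^2)},
$$
where the roots take the value $1$ at the point. The equation is now $y_1^2+y_2^2+y_3^2+\delta^2=0$.
The substitution $y=\beta y_2+\gamma y_3$, $w=\gamma y_2-\beta y_3$ has determinant one and satisfies $y^2+w^2=-y_2^2-y_3^2$.
It transforms the equation into
$$
(y_1-y)(y_1+y)=(w-\delta)(w+\delta),
$$
and $y_1-y$, $y_1+y$, $w$ are again \'etale coordinates. Lemma \ref{local models} (i) provides the resolution.
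\end{proof}

The following contains part (ii) of Theorem \ref{main}, by taking $m=1$.

\begin{corollary}
\label{quadratic fields}
We have $\MK(\O_F)\neq\varnothing$ for the following quadratic fields:
\begin{enumerate}
\item $F=\QQ(\sqrt{7m})$, where the integer $m$ is a non-zero square modulo $7$;
\item $F=\QQ(\sqrt{41})$;
\item $F=\QQ(\sqrt{65m})$, where the integer $m$ is a non-zero square modulo $5$ and modulo $13$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (i) take $\epsilon=1$, so that $64\epsilon-1=3^2\cdot7$. The number $7$ is a square in $\QQ_3$.
For $\pp\mid7$ both $7m$ and $m$ are squares in $F_\pp$, hence so is $7$.

In (ii) take $\epsilon=5\sqrt{41}-32$. It satisfies $\epsilon^2+64\epsilon=1$, so both $\epsilon$ and $64\epsilon-1=-\epsilon^2$
are units, and the condition is vacuous.

In (iii) take $\epsilon=-1$, so that $64\epsilon-1=-65$. For $\pp\mid65$ the numbers $65m$, $m$ and $-1$ are squares in $F_\pp$,
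hence so is $-65$.
\end{proof}

\section{Cube roots of two and \texorpdfstring{$S_3$}{S3}-number fields}
\label{Cubic}

Our second construction is a double covering of $\PP^1\times\PP^1$ branched along eight lines.

\begin{theorem}
\label{cube criterion}
Suppose that $F$ contains a primitive third root of unity $\omega$, and that $2$ is a cube in $F_\pp$ for each prime $\pp\mid2$.
Then $\MK(\O_F)\neq\varnothing$.
\end{theorem}

\begin{proof}
Since $\omega$ and $1+\omega=-\omega^2$ are units, the sections $0,1,-\omega,\infty$ of $\PP^1_S$ are pairwise disjoint.
Their union $B$ is the zero scheme of
$$
q(x)=x(x-1)(x+\omega),
$$
viewed as a section of $\O(4)$. Let $V\to\PP^1_S\times_S\PP^1_S$ be the double covering defined by
$$
z^2=q(x)q(y)
$$
in the total space of $\O(2,2)$. We again check the conditions of Proposition \ref{criterion}.
The direct image of $\O_V$ is $\O\oplus\O(-2,-2)$, and the dualizing sheaf is the pullback of $\O(-2,-2)\otimes\O(2,2)$.
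This gives the first condition.

Fix a point of $V$. If exactly one of $x,y$ lies on $B$, the local equation is $z^2=et_1$, where $e$ is invertible and $t_1$ is
a coordinate defining the relevant component of $B$. Such points are smooth. If both lie on $B$ we get $z^2=et_1t_2$,
which yields sixteen pairwise disjoint nodal sections.
At all other points $x,y$ are finite and $z,q(x),q(y)$ are invertible. Such a point is non-smooth if and only if
\begin{equation}
\label{jacobian}
2=q'(x)=q'(y)=0
\end{equation}
in its residue field.

So fix a prime $\pp\mid2$. Choose a neighborhood $\Spec(R)$ of $\pp$ on which $3$ is invertible and $2$ is a cube.
Then $T^3-2$ splits over $R$, because $\omega\in R$. Using $(1-\omega)^2=-3\omega$, we see that $c=(1-\omega)/3$ is a unit in $R$
and that $q(x)=(x-c)^3+c^3$. The substitutions $x=c(1+s)$, $y=c(1+t)$, $z=c^3(1+v)$ turn our equation into
$(1+v)^2=(1+s^3)(1+t^3)$, that is,
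$$
v(v+2)=s^3+(1+s^3)t^3.
$$
The only solution of \eqref{jacobian} on $V$ over $\pp$ is the point $s=t=v=0$. This gives the second condition.

On a neighborhood of this point in $\AA^3_R$ put $r=t\sqrt[3]{1+s^3}$, where the root takes the value $1$ at the point, and set
$$
\xi=-\omega s-\omega^2r\quad\text{and}\quad\eta=-\omega^2s-\omega r.
$$
This linear substitution has determinant $\omega^2-\omega$, whose square is $-3$. Hence $v,\xi,\eta$ are \'etale coordinates.
We have $\xi+\eta=s+r$ and $\xi\eta=s^2-sr+r^2$, so the equation becomes
$$
v(v+2)=s^3+r^3=\xi\eta(\xi+\eta).
$$
The third condition now follows from Lemma \ref{local models} (ii).
\end{proof}

The next statement completes the proof of Theorem \ref{main}.

\begin{corollary}
\label{s3 fields}
Let $F$ be the Galois closure of a cubic number field $K$ with $d_K=-3f^2$ and $f$ even. Then $\MK(\O_F)\neq\varnothing$.
\end{corollary}

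\begin{proof}
Since $d_K$ is not a square, the Galois group is $S_3$, and the fixed field of $A_3$ is $\QQ(\sqrt{d_K})=\QQ(\omega)$.
The prime $2$ is unramified in $\QQ(\omega)$, but it ramifies in $K$ because it divides $d_K$.
So the inertia group of each $\pp\mid2$ is a non-trivial subgroup of $A_3$, and $\pp$ has ramification index three over $\QQ$.
As $[F:K]=2$, the same holds for $\qq=\pp\cap\O_K$, whose residue field must therefore be $\FF_2$.
Let $\pi\in K_\qq$ be a uniformizer. The unit $2/\pi^3$ is congruent to $1$ modulo $\pi$, so it is a cube by Hensel's Lemma.
Thus $2$ is a cube in $K_\qq\subset F_\pp$, and Theorem \ref{cube criterion} applies.
\end{proof}

\section{Enriques surfaces over quadratic number fields}
\label{Enriques}

In this final section we treat Enriques surfaces in a similar way.
The surface below is a model for the Kummer surface attached to the self-product of $y^2+xy=x^3+ax^2+bx$,
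and the involution is of Lieberman type, as in \cite{Schroeer 2025}, Section 7.
Blowing-up the closures of the generic nodes one after another is the method of \cite{Lazda; Skorobogatov 2023}.
With our equation two steps suffice, and they can be checked directly.

\begin{theorem}
\label{enriques criterion}
Suppose there are $a,b\in\O_F$ such that $b$ and $D=(1+4a)^2-64b$ are units.
Then there is a projective family of K3 surfaces over $\O_F$ with an involution that has no fixed points.
In particular $\ME(\O_F)\neq\varnothing$.
\end{theorem}

\begin{proof}
The function $g(x)=x+a+b/x$ defines a morphism $g:\PP^1_S\to\PP^1_S$ of degree two. It is invariant under $x\mapsto b/x$,
and \'etale outside $x^2=b$. Let $A\subset\PP^1_S$ be the open set where the coordinate $t$ is finite and $1+4t$ is invertible.
If $x^2=b$ then $(1+4g(x))(1+4a-8x)=D$, and hence $g(x)\in A$.

Let $M\subset(\PP^1_S)^3$ be the hypersurface of tridegree $(1,1,2)$ given by
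$$
z^2+z=s+t+4st,
$$
and let $V$ be its preimage under $(x,y,z)\mapsto(g(x),g(y),z)$. This has tridegree $(2,2,2)$.
Over $t\in A$, the scheme $M$ is the graph of the morphism $A\times_S\PP^1_S\to\PP^1_S$ given by $s=(z^2+z-t)/(1+4t)$.

Consider a point of $V$, with $s=g(x)$ and $t=g(y)$. If $s,t\in A$, then $z$ is finite and
\begin{equation}
\label{free}
(1+2z)^2=(1+4s)(1+4t)\neq0,
\end{equation}
so the point is smooth. If $t\in A$ and $s\notin A$, then $g$ is \'etale at $x$. By the description of $M$ as a graph,
the projection $(y,z):V\to(\PP^1_S)^2$ is \'etale at the point, which is again smooth. The case $s\in A$ and $t\notin A$ is symmetric.

Finally, suppose $s,t\notin A$. Then $V\to M$ is \'etale at the point, and $s,t\neq0$.
In the coordinates $\sigma=1/s$ and $\tau=1/t$, the equation for $M$ is $\sigma\tau(z^2+z)=\sigma+\tau+4$.
This is smooth where $z^2+z=0$. Elsewhere we use the coordinates
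$$
w=1/z,\qquad u=(1+w)\sigma-w^2,\qquad v=(1+w)\tau-w^2,
$$
in which the equation reads
\begin{equation}
\label{two nodes}
uv=w^2(w+2)^2.
\end{equation}
So near each non-smooth point, $V$ is \'etale over the hypersurface \eqref{two nodes}. In particular, the singularities of $V_F$ are nodes.

Let $Y\to V$ be the blowing-up of the four sections given by $x,y\in\{0,\infty\}$ and $z=\infty$.
In the above coordinates their ideal is $(\sigma,\tau,w)=(u,v,w)$.
The blowing-up of \eqref{two nodes} along this ideal is covered by two affine planes and the cone $u'v'=(w+2)^2$.
Hence the blowing-up $X\to Y$ of the reduced subscheme $\Sing(Y/S)$ is smooth and projective over $S$.
Its generic fiber is the minimal resolution of a nodal surface of tridegree $(2,2,2)$, so $X$ is a family of K3 surfaces by Lemma \ref{specialization}.

The involution $(x,y,z)\mapsto(b/x,\,b/y,\,-1-z)$ preserves $V$ and both centers, and thus lifts to $X$.
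A geometric fixed point on $V$ would have $x^2=y^2=b$, hence $s,t\in A$. Then $z$ is finite and $z=-1-z$, contradicting \eqref{free}.
So the action on $X$ is free. The quotient is smooth and proper over $S$, and its geometric fibers are quotients of K3 surfaces by free involutions.
These are Enriques surfaces in every characteristic, since their canonical class is numerically trivial and $b_2=24/2-2=10$.
\end{proof}

\begin{corollary}
\label{enriques fields}
We have $\ME(\O_F)\neq\varnothing$ if $F$ is quadratic with $d_F\in\{28,41,65\}$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{enriques criterion} to the following data, which stem from Comalada's curves \cite{Comalada 1990}:
$$
\begin{array}{llllll}
\toprule
d_F & \theta & \text{relation} & a & b & D\\
\midrule
28 & 8+3\sqrt7 & \theta^2=16\theta-1 & -8\theta & \theta^3 & 1\\
41 & 5\sqrt{41}-32 & \theta^2=1-64\theta & 0 & \theta & \theta^2\\
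65 & 8+\sqrt{65} & \theta^2=16\theta+1 & 2\theta & \theta^2 & \theta^2\\
\bottomrule
\end{array}
$$
In each row, the relation shows that $\theta$ is a unit and gives the stated value of $D$.
\end{proof}

\end{document}
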